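# Predicting the time of the supremum of a Lévy process: finite horizon and convex loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta$ be the time at which a Lévy process attains its supremum over $[0,T]$. We minimise $\mathbb E[\ell(\tau-\theta)]$ over stopping times $\tau$, for an arbitrary convex loss $\ell\ge0$ vanishing only at zero. Shiryaev posed this problem for $\ell(x)=|x|^p$ in 2002. To our knowledge it had been solved only for $p=1$ and Brownian motion with drift. We solve it for every Lévy process that is regular upwards and is not compound Poisson with drift, in particular for every process of unbounded variation. It is optimal to stop when the drawdown reaches a boundary that depends on the remaining time and on the age of the current supremum. This boundary is the unique solution of a single equation in which the value function does not appear, and approximate solutions give approximately optimal rules. The hypothesis on the process is necessary for the equation to be solvable under absolute loss. We also pass to the infinite horizon and obtain explicit formulas for stable processes.

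*Keywords:* Lévy processes, optimal prediction, optimal stopping, reflected processes.

*Mathematics Subject Classification:* 60G40, 60G51, 62M20.

## 1. Introduction

An observer follows a Lévy process $X$ on $[0,T]$ and must raise an alarm as near as possible to the time $\theta$ at which $X$ attains its supremum over that interval. Since $\theta$ depends on the whole path, some error is unavoidable. If an error $x$ costs $\ell(x)$, the observer faces the optimal prediction problem
$$
w(T)=\inf_{\tau\le T}\mathbb E[\ell(\tau-\theta)],\tag{1.1}
$$
where $\tau$ ranges over the stopping times of $X$. Shiryaev [16] proposed it, with $\ell(x)=|x|^p$, in connection with the technical analysis of financial data.

The existing results concern $p=1$. For standard Brownian motion the solution follows from Graversen, Peskir and Shiryaev [9] and an identity of Urusov [17]. Du Toit and Peskir [7] added a drift. They showed that one should stop when the drawdown reaches a curve, characterised the curve by an integral equation, and noted that this shape persists for Lévy processes. Baurdoux and van Schaik [3] treated Lévy processes over an infinite horizon, where the curve is a constant, and singled out the finite horizon as the harder case. Their result was carried over to self-similar Markov processes in [1]. The height of the supremum of a one-sided stable process is predicted in [4].

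For $p>1$ the closest work is by Baurdoux and Pedraza [2], on the last zero of a spectrally negative process over an infinite horizon. They characterise the boundary and the value function jointly, by a system of integral equations, and record that Shiryaev's problem was left without a solution. We know of none for $p>1$, even for Brownian motion.

Here we solve (1.1) for every convex loss and for processes with jumps of both signs, with no assumption on moments or densities. The state consists of the remaining time, the age of the current supremum and the drawdown. That the stopping set lies above a boundary follows from monotonicity. The real task is to identify the boundary. The classical integral equation does not do so, because it involves the value function once the state can jump from the stopping set into the continuation set.

Instead of stopping the drawdown at a candidate boundary, we cap it there and let it run until the horizon. Theorem 3 says that the candidate is the optimal boundary exactly when the capped process, started from any boundary point, accumulates zero expected marginal loss.

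The idea of characterising a stopping boundary by reflection is due to Kruse and Strack [10], who developed it for one-dimensional diffusions. In one dimension reflection preserves the order of starting points. Our capping does not, since an older supremum has a lower cap. We obtain uniqueness by alternating two different couplings (Lemma 10). To show that the optimal boundary solves the equation, we squeeze the capped process between two impulse controls (Lemma 8), so no pasting condition is needed.

Section 2 fixes notation. Section 3 states the main result and Section 4 proves it. Section 5 deals with the remaining Lévy processes and with the infinite horizon. Section 6 specialises to absolute loss and to stable processes. The Appendix contains the proof of Lemma 1.

## 2. Preliminaries

Let $X$ be a Lévy process with $X_0=0$, Lévy measure $\Pi$ and augmented natural filtration $(\mathcal F_t)$. Put
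$$
\overline X_t=\sup_{u\le t}X_u,\qquad \theta_t=\inf\{u\ge0:\overline X_u=\overline X_t\},\qquad F(t,y)=\mathbb P(\overline X_t\le y),
$$
and $\tau^+(y)=\inf\{t\ge0:X_t>y\}$. Thus $\theta=\theta_T$. Unless stated otherwise we assume

**(A)** $X$ is regular upwards, that is $\tau^+(0)=0$ a.s., and either $X$ has a Gaussian component or $\Pi(\mathbb R)=\infty$.

Every process of unbounded variation satisfies (A), by [11, Theorem 6.5]. Under (A) the law of $X_t$ has no atoms for $t>0$ [14, Theorem 27.4]. We also use quasi-left-continuity: if stopping times $\sigma_n$ increase to $\sigma$, then $X_{\sigma_n}\to X_\sigma$ a.s. on $\{\sigma<\infty\}$ [5, Chapter I].

The loss $\ell:\mathbb R\to[0,\infty)$ is convex and vanishes only at $0$. We write $\ell'$ for its right derivative, which is negative on $(-\infty,0)$ and positive on $(0,\infty)$.

**Lemma 1.** *Let $s>0$.*

*(i) The law of $\overline X_s$ has no atoms, and $\theta_s>0$ a.s.*

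*(ii) Almost surely, $t\mapsto(\overline X_t,\theta_t)$ is continuous at $s$.*

*(iii) If $0\le y<y'<\infty$ and $F(s,y)=F(s,y')$, then this common value is $0$ or $1$.*

## 3. Predicting the time of the supremum

A *state* is a triple $z=(s,a,y)\in[0,\infty)^2\times[0,\infty]$. It records that $s$ units of time remain, and that the supremum so far was set $a$ units of time ago and lies $y$ above the present position. Started from $z$, the state at time $t\le s$ is $Z_t=(s-t,A_t,Y_t)$, where
$$
Y_t=(y\vee\overline X_t)-X_t,\qquad
A_t=\begin{cases}a+t&\text{if }\overline X_t\le y,\\ t-\theta_t&\text{if }\overline X_t>y.\end{cases}
$$
We call $Y$ the drawdown, $A$ the age and $X+Y$ the level. Restarting from $Z_t$ with the increments of $X$ after $t$ reproduces the path, so $Z$ is a strong Markov process.

The time of the overall supremum is
$$
\Lambda=s-A_s=-a\,\mathbf 1_{\{\overline X_s\le y\}}+\theta_s\,\mathbf 1_{\{\overline X_s>y\}}.
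$$
For $z=(T,0,0)$ it equals $\theta$. Define the *marginal loss*
$$
H(z)=\mathbb E[\ell'(-\Lambda)]=\ell'(a)F(s,y)+\mathbb E[\ell'(-\theta_s);\overline X_s>y].\tag{3.1}
$$
The following reduction goes back to [17] for absolute loss. Its convex form and the use of an age variable are as in [2].

**Proposition 2.** *For every stopping time $\tau\le s$,*
$$
\mathbb E[\ell(\tau-\Lambda)-\ell(-\Lambda)]=\mathbb E\int_0^\tau H(Z_t)\,dt.
$$

*Proof.* We have $\ell(\tau-\Lambda)-\ell(-\Lambda)=\int_0^s\mathbf 1_{\{t<\tau\}}\ell'(t-\Lambda)\,dt$. Since $\Lambda-t=(s-t)-A_s$, the Markov property gives $\mathbb E[\ell'(t-\Lambda)\mid\mathcal F_t]=H(Z_t)$. Apply Fubini's theorem. ∎

Hence $w(T)=\mathbb E[\ell(-\theta)]+V(T,0,0)$, where
$$
V(z)=\inf_{\tau\le s}\mathbb E\int_0^\tau H(Z_t)\,dt.\tag{3.2}
$$

A *boundary* is a lower semicontinuous function $c:(0,\infty)\times[0,\infty)\to(0,\infty]$ that is non-decreasing in $s$ and non-increasing in $a$. Its stopping rule and the value of that rule are
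$$
\tau_c=s\wedge\inf\{t<s:Y_t\ge c(s-t,A_t)\},\qquad V_c(z)=\mathbb E\int_0^{\tau_c}H(Z_t)\,dt.
$$

The *capped process* $Z^c=(s-t,A^c_t,Y^c_t)_{t<s}$ alternates between two kinds of phase.

- In a *free phase* it moves like $Z$, until the drawdown is at or above $c$. The first phase is free and starts from $z$. It may have length zero.
- A *capped phase* follows. Shift time and space so that it starts at time $0$, with remaining time $s$ and age $a$. Put
$$
L_t=\inf_{u\le t}\{X_u+c(s-u,a+u)\},\qquad \kappa=s\wedge\inf\{t<s:X_t>L_t\},\tag{3.3}
$$
and let $Z^c_t=(s-t,a+t,L_t-X_t)$ for $t<\kappa$. At time $\kappa$ a new free phase starts from $(s-\kappa,0,0)$.

In words, the level is lowered just enough to keep the drawdown at most $c$, and the age is reset only when $X$ overtakes the level. Define
$$
J_c(z)=\mathbb E\int_0^sH(Z^c_t)\,dt,\qquad R_c(s,a)=J_c\big(s,a,c(s,a)\big).
$$
Let $E_T$ be the set of states with $s+a\le T$. Neither $Z$ nor $Z^c$ can leave it. Put $\|R_c\|_T=\sup_{s+a\le T}|R_c(s,a)|$.

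**Theorem 3.** *Assume (A). There is a boundary $b$, finite for $a>0$, with the following properties.*

*(i) For $s>0$, $V(s,a,y)=0$ if and only if $y\ge b(s,a)$. The rule $\tau_b$ is optimal in (3.2), and $V=J_b$. In particular, for every $T$, problem (1.1) is solved by*
$$
\tau^*=T\wedge\inf\{t<T:\overline X_t-X_t\ge b(T-t,\,t-\theta_t)\}.
$$

*(ii) The function $b$ is the only boundary $c$ that solves*
$$
\mathbb E\int_0^sH(Z^c_t)\,dt=0\quad\text{when }Z^c_0=(s,a,c(s,a)),\quad\text{for all }s>0,\ a\ge0.\tag{3.4}
$$
*If $c$ solves (3.4) for $s+a\le T$, then $c=b$ there.*

*(iii) For all $T,\varepsilon>0$ there is a constant $C=C(X,\ell,T,\varepsilon)$ such that every boundary $c$ satisfies*
$$
0\le V_c-V\le\varepsilon+C\|R_c\|_T\quad\text{on }E_T.
$$

*(iv) If $\ell$ is differentiable away from $0$, then $b$ is continuous as a map into $(0,\infty]$.*

**Remark 4.** Equation (3.4) is of Volterra type, since at $(s,a)$ it involves $c$ only at remaining times up to $s$. Its left-hand side is the mean of an explicit functional of the path and involves no optimisation. By (iii), its size controls the suboptimality of any proposed boundary.

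**Remark 5.** The age cannot be dispensed with. Let $\ell(x)=|x|^p$ with $p>1$, and suppose $\overline X_s$ is unbounded. Then $H(s,0,y)<0$ for every finite $y$. Since $H$ is continuous (Lemma 6), waiting a little is profitable. So $b(s,0)=\infty$, whereas $b(s,a)<\infty$ for $a>0$.

## 4. Proof of Theorem 3

Fix $T$ and put $K=\sup_{|x|\le T}|\ell'(x)|$. On $E_T$ we have $|H|\le K$ and $|V|,|J_c|\le Ks$. Write $z\preceq z'$ if $s=s'$, $a\le a'$ and $y\le y'$. Processes started from different states are always driven by the same $X$. The definition of $Z$ shows that
$$
z\preceq z'\quad\Longrightarrow\quad Z_t\preceq Z'_t\ \text{ for all }t.\tag{4.1}
$$
By regularity, when $y=0$ the initial age a.s. has no effect on $Z_t$ for $t>0$. So $H$, $V$ and $J_c$ do not depend on $a$ when $y=0$ and $s>0$. We write $v(s)=V(s,0,0)$.

**Lemma 6.** *(i) $H$ and $V$ are non-decreasing in $a$ and $y$, and non-increasing in $s$. The function $V$ is continuous, $V\le0$ and $V(s,a,\infty)=0$. For $s>0$, $H$ is continuous in $y\in[0,\infty]$. It is jointly continuous there if $\ell$ is differentiable away from $0$.*

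*(ii) For each $\eta>0$ there is $y_0>0$ such that $H(s,a,y)<0$ whenever $s\ge\eta$, $a\le T$ and $y\le y_0$.*

*(iii) The function $b(s,a)=\min\{y\in[0,\infty]:V(s,a,y)=0\}$ is a boundary, and $\tau_b$ is optimal. For every stopping time $\sigma\le s$,*
$$
V(z)\le\mathbb E\Big[\int_0^\sigma H(Z_t)\,dt+V(Z_\sigma)\Big],\quad\text{with equality if }\sigma\le\tau_b.\tag{4.2}
$$

*Proof.* (i) Pathwise, $\Lambda$ is non-increasing in $a$ and $y$ and non-decreasing in $s$. By Proposition 2, $V(z)=\inf_{\tau\le s}\mathbb E\int_0^\tau\ell'(t-\Lambda)\,dt$. This gives the monotonicity, the sign of $V$ and its value at $y=\infty$. Replacing $\tau$ by $\tau\wedge s'$, we also get
$$
|V(z)-V(z')|\le K|s-s'|+2K\,\mathbb E|\Lambda-\Lambda'|\qquad(z,z'\in E_T).
$$
By Lemma 1, $\Lambda$ is a.s. continuous at each fixed state with $s>0$. Together with $|V|\le Ks$, this shows that $V$ is continuous. The claims about $H$ follow from (3.1) and Lemma 1.

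(ii) We have $H(s,a,y)\le H(\eta,T,y_0)$. As $y_0\downarrow0$, the right-hand side tends to $\mathbb E[\ell'(-\theta_\eta)]<0$.

(iii) By (i), $b$ is monotone and lower semicontinuous. Let $z\in E_T$ with $s>\eta$ and $y<y_0$. Waiting until $Y\ge y_0$ or until time $s-\eta$ shows that $V(z)<0$. As $\eta$ and $T$ are arbitrary, $b>0$ and $v(s)<0$ for $s>0$.

For a bounded continuous cost process, the lower Snell envelope is a right-continuous submartingale. The first time it meets the cost is optimal, and it is a martingale up to that time [13, Theorem 2.2]. By the Markov property the envelope equals $\int_0^tH(Z_u)\,du+V(Z_t)$ a.s. for each $t$.

It remains to check that $V(Z_t)$ is right-continuous. If $Y_t>0$, the age grows linearly just after $t$. If $Y_t=0$, use the uniform continuity of $V$ on $E_T$ and $V(s,a,0)=v(s)$. ∎

Let $c$ be any boundary. The function $u\mapsto c(s-u,a+u)$ is non-increasing and lower semicontinuous, hence right-continuous. Moreover $c$ is locally bounded away from zero, so on $\{\tau_c<s\}$ we have $Y_{\tau_c}>0$ and $Y_{\tau_c}\ge c(s-\tau_c,A_{\tau_c})$.

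**Lemma 7.** *The process $Z^c$ is well defined on $[0,s)$, and $Z^c_t\preceq Z_t$. For every stopping time $\sigma\le s$,*
$$
J_c(z)=\mathbb E\Big[\int_0^\sigma H(Z^c_t)\,dt+J_c(Z^c_\sigma)\Big],\tag{4.3}
$$
*where the last term is $0$ if $\sigma=s$.*

*Proof.* Before time $s-\eta$, each completed free phase other than the first contains a fall of $X$ of size at least $c(\eta,s+a)>0$. A càdlàg path has only finitely many disjoint such falls. So the phases can accumulate only at $s$.

The order is preserved in free phases by (4.1). In a capped phase, $X$ stays below the level of $Z^c$, which stays below the level of $Z$. Both ages therefore grow at unit rate. At the end of the phase $Z^c$ is in the minimal state.

For (4.3) it suffices that restarting from $Z^c_\sigma$ reproduces the path. This is clear unless $\sigma$ lies in a capped phase and $Y^c_\sigma$ is strictly below $c$. In that case both versions keep the same constant level until the drawdown reaches $c$ or $X$ overtakes the level. In the first event they continue with the same capped phase, and in the second with the same free phase. They can differ only in the age at an instant when the drawdown is zero, which is immaterial. ∎

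The next lemma takes the place of the pasting condition.

**Lemma 8.** *Let $z=(s,a,y)$ with $s>0$. Put $\beta(t)=b(s-t,a+t)$ and*
$$
L_t=y\wedge\inf_{u\le t}\{X_u+\beta(u)\},\qquad\kappa=s\wedge\inf\{t<s:X_t>L_t\}.
$$
*Then*
$$
V(z)=\mathbb E\Big[\int_0^\kappa H(s-t,a+t,L_t-X_t)\,dt+v(s-\kappa)\Big].\tag{4.4}
$$

*Proof.* Take $T\ge s+a$ and suppose first that $y<\infty$. Fix $t_1<s$ and $0<\varepsilon<\beta(t_1)$. Define piecewise constant levels $L^+$ and $L^-$ on $[0,t_1]$, both starting from $y$, by the following rules.

- Whenever $L^+-X_t\ge\beta(t)+\varepsilon$, lower $L^+$ to $X_t+\beta(t)$.
- Whenever $L^--X_t\ge\beta(t)$, lower $L^-$ to $X_t+\beta(t)-\varepsilon$.

Each adjustment has size at least $\varepsilon$, and $X$ is bounded on $[0,t_1]$. So there are finitely many adjustments. By construction,
$$
L-\varepsilon\le L^-\le L\le L^+\le L+\varepsilon.\tag{4.5}
$$
Let $\kappa^\pm=t_1\wedge\inf\{t\le t_1:X_t>L^\pm_t\}$ and
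$$
I^\pm=\int_0^{\kappa^\pm}H(s-t,a+t,L^\pm_t-X_t)\,dt+v(s-\kappa^\pm).
$$

Between adjustments and before $\kappa^\pm$, the process $(s-t,a+t,L^\pm_t-X_t)$ moves like $Z$. An adjustment of $L^+$ joins two states at which $V=0$, so the inequality in (4.2) can be applied successively across these adjustments. With $L^-$, the process is adjusted as soon as it reaches the stopping set. So (4.2) holds with equality between adjustments, and each adjustment can only decrease $V$.

At time $\kappa^\pm$, either the drawdown is zero and $V=v(s-\kappa^\pm)$, or $\kappa^\pm=t_1$ and $V$ differs from $v(s-t_1)$ by at most $K(s-t_1)$. By bounded convergence in the number of adjustments,
$$
\mathbb E[I^-]-K(s-t_1)\le V(z)\le\mathbb E[I^+]+K(s-t_1).\tag{4.6}
$$

Now let $\varepsilon\downarrow0$ along a sequence. By (4.5), $\kappa^+\to\kappa\wedge t_1$. Also $\kappa_\varepsilon\le\kappa^-\le\kappa\wedge t_1$, where
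$$
\kappa_\varepsilon=t_1\wedge\inf\{t\le t_1:X_t>L_t-\varepsilon\}.
$$
The stopping times $\kappa_\varepsilon$ increase to a limit $\kappa'$. On $\{\kappa'<t_1\}$ we have
$$
X_{\kappa_\varepsilon}\ge L_{\kappa_\varepsilon}-\varepsilon\ge L_{\kappa'}-\varepsilon,
$$
so $X_{\kappa'}\ge L_{\kappa'}$ by quasi-left-continuity. By regularity, $X$ exceeds $X_{\kappa'}$ immediately after $\kappa'$, while $L$ does not increase. Hence $\kappa=\kappa'$ on that event, and $\kappa^-\to\kappa\wedge t_1$ a.s.

Since $H$ is continuous in $y$ and $v$ is continuous, $\mathbb E[I^+]$ and $\mathbb E[I^-]$ have the same limit. It is the right-hand side of (4.4) with $\kappa\wedge t_1$ in place of $\kappa$. Letting $t_1\uparrow s$ in (4.6) proves (4.4).

Finally let $y\uparrow\infty$. The time $\kappa$ does not depend on $y$ once $y>\overline X_s$, so the case $y=\infty$ follows by bounded convergence. ∎

**Lemma 9.** *We have $V=J_b$, so $b$ solves (3.4). Moreover $b(s,a)<\infty$ for $a>0$.*

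*Proof.* Let $\kappa_n$ be the end of the $n$th capped phase of $Z^b$, with $\kappa_n=s$ if there is none. Apply (4.2) on the free phases and (4.4) on the capped phases. This gives
$$
V(z)=\mathbb E\Big[\int_0^{\kappa_n}H(Z^b_t)\,dt+v(s-\kappa_n)\Big].
$$
Since $\kappa_n\uparrow s$, we get $V=J_b$. In particular $R_b=0$.

Suppose $b(s,a)=\infty$ with $a>0$. By monotonicity, the capped process started from $(s+a,0,\infty)$ has infinite drawdown up to time $a$. Then (4.3) gives $R_b(s+a,0)=\ell(a)+R_b(s,a)$, which contradicts $R_b=0$. ∎

This proves part (i) and the existence in part (ii). We turn to part (iii).

**Lemma 10.** *For each $\eta>0$ there is $\delta>0$ such that every boundary $c$ satisfies*
$$
V_c-V\le K\eta+\big(4\lceil T/\delta\rceil+1\big)\|R_c\|_T\quad\text{on }E_T.
$$

*Proof.* Put $r=\|R_c\|_T$. Let $\Delta(s)$ be the supremum of the positive part of $J_c$ over the states of $E_T$ with remaining time at most $s$, and let $\Delta(s)=0$ for $s\le0$. This function is finite and non-decreasing. The main point is to bound $\Delta(T)$. All states below lie in $E_T$.

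*Step 1. If $z\preceq z'$, then $J_c(z)-J_c(z')\le\Delta(s)+r$.*

Let $\sigma$ be the time $\tau_c$ for the start $z'$. Since $c$ is non-increasing in $a$, (4.1) shows that the process started from $z$ does not reach $c$ before $\sigma$. So both capped processes are free and ordered before $\sigma$, and the lower one has the smaller marginal loss. At time $\sigma$, the value of $J_c$ is at most $\Delta(s)$ for the lower process and at least $-r$ for the upper one. Apply (4.3) to both.

*Step 2. For every state, $J_c(z)\le2r+\mathbb E[\Delta(s-\tau^+(y))]$.*

If $y\ge c(s,a)$, then $J_c(z)=R_c(s,a)\le r$. Otherwise compare $Z^c$ with the capped process started from $(s,a,c(s,a))$, whose level is the process $L$ in (3.3). Let $\sigma=\tau_c\wedge\tau^+(y)$, with $\tau_c$ taken for the start $z$.

For $t<\sigma$ we have $X_t\le y<X_t+c(s-t,a+t)$, and hence $L_t\ge y\ge X_t$. So the second process is still in its first capped phase. It has the same age as the first and at least as large a drawdown.

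If $\sigma=\tau_c<s$, then $L_\sigma=X_\sigma+c(s-\sigma,a+\sigma)$ and the two processes are in the same state at time $\sigma$. If $\sigma=\tau^+(y)<s$, the first has zero drawdown, and Step 1 applies at time $\sigma$. By (4.3),
$$
J_c(z)-R_c(s,a)\le\mathbb E\big[\Delta(s-\tau^+(y))+r;\ \tau^+(y)<s\big],
$$
which proves the claim.

*Step 3. The bound on $\Delta(T)$.*

Take $y_0$ from Lemma 6(ii), and choose $\delta>0$ with $\mathbb P(\tau^+(y_0)\le\delta)\le\frac12$. Neither depends on $c$. Consider states with remaining time at most $s$. If $y\ge y_0$, Step 2 bounds $J_c$ by
$$
D(s)=2r+\tfrac12\Delta(s)+\tfrac12\Delta(s-\delta).
$$
If the remaining time is at most $\eta$, then $J_c\le K\eta$. From any other state, run $Z^c$ until it enters one of these two regions. Until then $H<0$, so (4.3) gives $J_c\le\max\{K\eta,D(s)\}$.

Thus $\Delta(s)\le\max\{K\eta,D(s)\}$, which implies
$$
\Delta(s)\le\max\{K\eta,\ 4r+\Delta(s-\delta)\}.
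$$
Iterating, $\Delta(T)\le K\eta+4\lceil T/\delta\rceil r$.

*Step 4. Conclusion.*

For any stopping time $\tau\le s$, (4.3) and $Z^c\preceq Z$ give
$$
J_c(z)\le\mathbb E\int_0^\tau H(Z_t)\,dt+\Delta(T).
$$
Hence $J_c\le V+\Delta(T)$. Taking $\sigma=\tau_c$ in (4.3) gives $V_c\le J_c+r$. ∎

**Lemma 11.** *If $\|R_c\|_T=0$, then $c(s,a)=b(s,a)$ whenever $s+a\le T$.*

*Proof.* Letting $\eta\downarrow0$ in Lemma 10 gives $V_c=V$ on $E_T$. Since $V_c=0$ for $y\ge c$, we have $b\le c$.

Suppose that $b(s,a)\le y<y'<c(s,a)$. Put $z=(s,a,y)$ and $z'=(s,a,y')$, and let $\tau$ be the time $\tau_c$ for the start $z'$. Then $\tau>0$ a.s. Used from $z'$, this rule has value $V_c(z')=V(z')=0$. Used from $z$, it has value at least $V(z)=0$. Subtracting and using Proposition 2,
$$
\mathbb E\Big[\int_0^\tau\big(\ell'(t+a)-\ell'(t-\theta_s)\big)\,dt;\ y<\overline X_s\le y'\Big]\le0.
$$
The inner integrand is non-negative, and it is positive for $0<t<\theta_s$. Hence $F(s,y)=F(s,y')$.

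By Lemma 1(iii) the common value is $0$ or $1$. If it is $0$, then $\Lambda=\theta_s$ a.s. for the start $z$, so $V(z)=v(s)<0$. If it is $1$, then $V_c(z')=\mathbb E[\ell(a+\tau)]-\ell(a)>0$. Both are contradictions. ∎

The last lemma proves part (iv). Like the argument of [12] for the American put, it exploits strict monotonicity in the space variable.

**Lemma 12.** *If $\ell$ is differentiable away from $0$, then $b$ is continuous.*

*Proof.* Only upper semicontinuity is in question. Let $y_1=b(s_0,a_0)<y_2<\infty$. We show that $V(s,a,y_2)=0$ for $(s,a)$ near $(s_0,a_0)$.

Suppose first that $F(s_0,y_1)=1$. Then $X_{s_0}\le y_1$ a.s., and infinite divisibility gives $X_t\le ty_1/s_0$ for all $t$. So $F(s,y_2)=1$ for $s$ near $s_0$, and the claim follows.

Otherwise $0<F(s_0,y_1)<1$, where the first inequality holds because $V(s_0,a_0,y_1)=0>v(s_0)$. Lemma 1(iii) and (3.1) give $H(s_0,a_0,y_1)<H(s_0,a_0,y_2)$. By continuity there are $\gamma>0$ and $0<\delta<y_1\wedge(s_0/2)$ such that
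$$
H(s_0-t,a_0+t,y_1-x)+\gamma\le H(s-t,a+t,y_2-x)
$$
whenever $t,|x|,|s-s_0|,|a-a_0|\le\delta$. Let $\zeta=\delta\wedge\inf\{t:|X_t|\ge\delta\}$.

Choose $\phi\ge0$ in $C_b^2(\mathbb R)$ with $\phi(0)=0$ and $\phi(x)\ge1$ for $|x|\ge\delta$. Dynkin's formula for $t/\delta+\phi(X_t)$ yields a constant $C$ such that
$$
\mathbb P(\sigma=\zeta)\le C\,\mathbb E[\sigma]\quad\text{for all stopping times }\sigma\le\zeta.\tag{4.7}
$$

Suppose that $V(s,a,y_2)<0$. Start $Z^1$ from $(s_0,a_0,y_1)$ and $Z^2$ from $(s,a,y_2)$. Let $\sigma=\zeta\wedge\tau_b$, with $\tau_b$ taken for $Z^2$. On $\{\sigma<\zeta\}$ we have $V(Z^2_\sigma)=0\ge V(Z^1_\sigma)$.

On $\{\sigma=\zeta\}$ we have $V(Z^2_\sigma)\ge V(Z^1_\sigma)-\omega$, where $\omega$ is deterministic and tends to $0$ as $(s,a)\to(s_0,a_0)$. To see this, replace $y_2$ by $y_1$ using (4.1), and then use the uniform continuity of $V$.

Apply (4.2) to both processes, with equality for $Z^2$, and subtract. With (4.7) this gives
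$$
0<-\gamma\,\mathbb E[\sigma]+\omega\,\mathbb P(\sigma=\zeta)\le(C\omega-\gamma)\,\mathbb E[\sigma].
$$
This is impossible once $C\omega\le\gamma$. ∎

## 5. The remaining processes and the infinite horizon

Equation (3.4) makes sense for any Lévy process. It cannot hold in greater generality than we have proved.

**Proposition 13.** *Let $\ell(x)=|x|$. If (A) fails, then no boundary solves (3.4).*

*Proof.* Here $H=2F-1$. If $X$ is irregular upwards, then $F(s,0)\to1$ as $s\downarrow0$. So $H>0$, and hence $R_c>0$, for small $s$.

Otherwise $X$ is a compound Poisson process plus a drift $d>0$. Take $s$ so small that, with probability at least $0.9$, there is no jump in $[0,s]$. At remaining times $u\le s$ we have $H\le-0.8$ for $y<du$ and $H\ge0.8$ for $y\ge du$.

If $c(s,a)<ds$ for some such $s$ and some $a$, then in the absence of jumps $Y^c_t<d(s-t)$ for all $t<s$. Hence $R_c(s,a)<0$. If there is no such pair, then in the absence of jumps $Y^c_t\ge d(s-t)$ for all $t<s$. Hence $R_c(s,a)>0$. ∎

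Outside (A) we do not characterise the exact boundary. Theorem 3 nevertheless determines the value and gives nearly optimal rules.

**Proposition 14.** *Let $X$ be any Lévy process, $B$ an independent Brownian motion, and $X^\varepsilon_t=X_t+\varepsilon^2B_t-\varepsilon t$. Let $w^\varepsilon(T)$ and $\tau^\varepsilon$ be the value and the rule given by Theorem 3 for $X^\varepsilon$. Then $w^\varepsilon(T)$ and $\mathbb E[\ell(\tau^\varepsilon-\theta)]$ both tend to $w(T)$ as $\varepsilon\downarrow0$.*

*Proof.* Allow all stopping times of the pair $(X,B)$. This does not change $w(T)$, as one sees by conditioning on $B$. Nor does it change $w^\varepsilon(T)$, because Proposition 2 and the submartingale property behind (4.2) hold in the larger filtration.

Let $\theta^\varepsilon$ be the time of the supremum of $X^\varepsilon$. For every $\tau$ the two expected losses differ by at most $K\,\mathbb E|\theta^\varepsilon-\theta|$. So it suffices to show that $\theta^\varepsilon\to\theta$.

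Let $m=\sup_{t\le T}|B_t|$ and $\delta>0$. The supremum of $X^\varepsilon$ over $[0,T]$ is at least $\overline X_T-\varepsilon\theta-\varepsilon^2m$. Over $[\theta+\delta,T]$ it is at most $\overline X_T-\varepsilon(\theta+\delta)+\varepsilon^2m$. Over $[0,\theta-\delta]$ it is at most $\overline X_{\theta-\delta}+\varepsilon^2m$, and $\overline X_{\theta-\delta}<\overline X_T$. Hence $|\theta^\varepsilon-\theta|\le\delta$ for small $\varepsilon$. ∎

We return to (A). The next result gives the optimal rule in the setting of [3] for convex losses. For $\ell(x)=|x|^p$, its hypothesis is just $\mathbb E[\theta_\infty^p]<\infty$.

**Proposition 15.** *Suppose that $X$ drifts to $-\infty$ and $\mathbb E[\ell(\theta_\infty)+\ell(-\theta_\infty)]<\infty$. Put $b_\infty(a)=\lim_{s\to\infty}b(s,a)$. Then*
$$
\tau_\infty=\inf\{t\ge0:\overline X_t-X_t\ge b_\infty(t-\theta_t)\}
$$
*minimises $\mathbb E[\ell(\tau-\theta_\infty)]$ over all stopping times, and the minimum is $\lim_{n\to\infty}w(n)$.*

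*Proof.* Let $\tau_n$ be the optimal rule for horizon $n$. These times increase to a limit $\tau'\le\tau_\infty$.

Work on $\{\tau'<\infty\}$ and fix $s>0$. For large $n$ we have $Y_{\tau_n}\ge b(s,A_{\tau_n})\ge b(s,\tau')>0$. Quasi-left-continuity gives $Y_{\tau_n}\to Y_{\tau'}>0$, and hence also $A_{\tau_n}\to A_{\tau'}$. By lower semicontinuity, $Y_{\tau'}\ge b(s,A_{\tau'})$. As $s$ is arbitrary, $\tau'=\tau_\infty$ a.s.

Fatou's lemma now gives $\mathbb E[\ell(\tau_\infty-\theta_\infty)]\le\liminf_nw(n)$. Conversely, for any $\tau$, splitting according to whether $\theta_\infty\le n$ gives
$$
w(n)\le\mathbb E[\ell(\tau\wedge n-\theta_n)]\le\mathbb E[\ell(\tau-\theta_\infty)]+\mathbb E[\ell(\theta_\infty)+\ell(-\theta_\infty);\theta_\infty>n].
$$
The last term tends to zero. ∎

## 6. Absolute loss and stable processes

Let $\ell(x)=|x|$. Then $H=2F-1$, the age plays no role, and $b=b(s)$ is finite and continuous. Equation (3.4) becomes
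$$
\int_0^s\mathbb E\big[F(s-t,Y^c_t)\big]\,dt=\frac s2,\qquad Y^c_0=c(s).\tag{6.1}
$$
Write $S_{u,t}=\sup_{u\le r\le t}X_r$ and $\theta_{u,s}=\inf\{t\ge u:S_{u,t}=S_{u,s}\}$. The capped drawdown is now a two-sided Skorokhod reflection (compare [6]), and its level is
$$
X_t+Y^c_t=\inf_{u\le t}\max\{X_u+c(s-u),\,S_{u,t}\}.\tag{6.2}
$$
This follows by induction on the phases. For $u\le t$ within a capped phase, $S_{u,t}\le X_u+c(s-u)$, so the right-hand side reduces to (3.3). For $u$ within a free phase begun at $r$, $S_{r,u}<X_u+c(s-u)$, so it reduces to $S_{r,t}$.

**Corollary 16.** *Under (A), $b$ is the only positive, non-decreasing, left-continuous function $c$ such that, for every $s>0$, the random set*
$$
\bigcup\big\{[u,\theta_{u,s}):\ 0\le u<s,\ S_{u,s}-X_u>c(s-u)\big\}
$$
*has expected Lebesgue measure $s/2$.*

*Proof.* We have $1-F(s-t,Y^c_t)=\mathbb P(S_{t,s}>X_t+Y^c_t\mid\mathcal F_t)$. By (6.2), the event on the right occurs if and only if some $u\le t$ satisfies $S_{t,s}>S_{u,t}$ and $S_{t,s}>X_u+c(s-u)$. The first inequality says that $t<\theta_{u,s}$, and then $S_{t,s}=S_{u,s}$. So the event is that $t$ belongs to the displayed set. Apply (6.1) and Theorem 3(ii). ∎

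Think of a prophet who buys whenever the best future gain exceeds the boundary, and sells at the future supremum. The optimal boundary is the one that keeps the prophet invested for half of the time on average.

**Corollary 17.** *Let $X$ be strictly $\alpha$-stable, non-deterministic, with $\mathbb P(X_1>0)>0$. Then $b(s)=k_*s^{1/\alpha}$.*

*(i) The constant $k_*$ is the unique $k>0$ with $\mathbb P(\xi>k)=\frac12$, where*
$$
\xi=\sup\Big\{\frac{S_{u,1}-X_u}{(1-u)^{1/\alpha}}:\ 0\le u\le U<\theta_{u,1}\Big\}.
$$
*Here $U$ is uniform on $(0,1)$ and independent of $X$, and $\sup\emptyset=0$.*

*(ii) If $\mathbb E[e^{\lambda X_t}]=e^{t\lambda^\alpha}$ for $\lambda\ge0$, with $\alpha\in(1,2]$, then $k_*$ is the unique positive root of*
$$
\int_0^k\big(2F(1,x)-1\big)h'(x)\,dx=0,\qquad h(x)=\sum_{n\ge0}\frac{\Gamma(n+2-1/\alpha)}{\Gamma(\alpha n+\alpha)}\,x^{\alpha n+\alpha-1}.\tag{6.3}
$$

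*Proof.* Condition (A) holds, by scaling and Blumenthal's zero-one law. Scaling also gives the form of $b$. For $c(s)=ks^{1/\alpha}$, it shows that (6.1) holds for all $s$ if and only if it holds for $s=1$. Corollary 16 now gives (i).

For (ii) we reverse time, which turns (6.1) into an inverse first-passage problem; see [8] for the Brownian connection between such problems and optimal stopping. For $r,x>0$ let
$$
\varsigma(r,x)=\inf\{u\ge r:x+X_{u-r}>c(u)\},
$$
provided this occurs before $x+X_{u-r}$ enters $(-\infty,0]$, and let $\varsigma(r,x)=\infty$ otherwise.

By (6.2) with $s=1$, we have $Y^c_t<x$ if and only if some $u\le t$ satisfies $x+X_t-X_u>c(1-u)$ and $x+X_t-S_{u,t}>0$. The process reversed at $t$ has the same law as $X$. Hence $\mathbb P(Y^c_t<x)=\mathbb P(\varsigma(1-t,x)<1)$. Scaling then gives
$$
\begin{aligned}
\int_0^1\mathbb E\big[1-F(1-t,Y^c_t)\big]\,dt
&=\int_0^1\!\!\int\mathbb P\big(r\,\varsigma(1,x)<1\big)\,F(1,dx)\,dr\\
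&=\int\mathbb E\big[1/\varsigma(1,x)\big]\,F(1,dx).
\end{aligned}\tag{6.4}
$$

Write $\varsigma=\varsigma(1,x)$. It equals $1$ for $x>k$. For $x\le k$ we use the scale function
$$
W^{(q)}(x)=\sum_{n\ge0}\frac{q^nx^{\alpha n+\alpha-1}}{\Gamma(\alpha n+\alpha)}\quad(x\ge0),\qquad W^{(q)}(x)=0\quad(x<0).
$$
It grows at most exponentially, and $e^{-qt}W^{(q)}(x+X_t)$, stopped when $x+X$ enters $(-\infty,0]$, is a martingale [11, Chapter 8].

Since $\alpha>1$, for $q>0$ the function $e^{-qu}W^{(q)}(c(u))$ is bounded and vanishes at infinity. As there are no positive jumps, optional stopping gives
$$
e^{-q}W^{(q)}(x)=\mathbb E\big[e^{-q\varsigma}W^{(q)}(k\varsigma^{1/\alpha});\ \varsigma<\infty\big].
$$
We integrate over $q$, as Shepp [15] did for square-root boundaries. Termwise,
$$
\int_0^\infty q^{1-1/\alpha}e^{-qu}W^{(q)}(xu^{1/\alpha})\,dq=h(x)/u.
$$
Therefore $\mathbb E[1/\varsigma(1,x)]=h(x\wedge k)/h(k)$ for all $x>0$. By (6.4), equation (6.1) reads $\mathbb E[h(\overline X_1\wedge k)]=h(k)/2$, which is (6.3). ∎

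**Example 18.** Let $X$ be standard Brownian motion, and let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For $\alpha=2$ the series in (6.3) is proportional to $xe^{x^2/4}$. After rescaling by $\sqrt2$, equation (6.3) becomes
$$
4\Phi(k)-2k\varphi(k)-3=0,
$$
which is the equation found in [9].

Now take $\ell(x)=x^2$. Using $\mathbb E[\theta_s;\overline X_s>y]=\mathbb E[\frac12(s+\tau^+(y));\tau^+(y)\le s]$ and writing $x=y/\sqrt s$, we find
$$
H(s,a,y)=2a\big(2\Phi(x)-1\big)-2s\big[(1-x^2)(1-\Phi(x))+x\varphi(x)\big].
$$
By scaling, $b(s,a)=\sqrt s\,g(a/s)$ with $g=b(1,\cdot)$. The solution of Shiryaev's problem for $p=2$ is therefore to stop as soon as
$$
\overline X_t-X_t\ge\sqrt{T-t}\;g\Big(\frac{t-\theta_t}{T-t}\Big).
$$
The function $g$ is positive, continuous and non-increasing, and is infinite only at $0$. It is uniquely determined by (3.4) at $s=1$.

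## Appendix

*Proof of Lemma 1.* (i) Regularity gives $\overline X_s>0$ a.s., and hence $\theta_s>0$. For $y>0$ and $\varepsilon<s$, the event $\{\overline X_s=y\}$ is contained in
$$
\{\overline X_\varepsilon\ge y\}\cup\Big\{X_\varepsilon+\sup_{\varepsilon\le u\le s}(X_u-X_\varepsilon)=y\Big\}.
$$
The second event is null, because $X_\varepsilon$ has no atoms and is independent of the later increments. The probability of the first tends to zero with $\varepsilon$.

(ii) Almost surely $X$ is continuous at $s$. For the same reason as in (i), almost surely $X_s\ne\overline X_q$ for every rational $q<s$. If $X_s<\overline X_s$, then $\theta_t$ is constant near $s$. If $X_s=\overline X_s$, then $\overline X_q<\overline X_s$ for each such $q$. So $q<\theta_t\le t$ for $t$ near $s$, and $\theta_t\to s=\theta_s$.

(iii) Suppose that the common value lies in $(0,1)$, and put $\delta=y'-y$. We construct processes $X=X^0,X^1,X^2,\dots$ on $[0,s]$ with three properties:

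- each has a law that is absolutely continuous with respect to that of $X$;
- consecutive processes differ uniformly by at most $\delta$;
- their suprema either increase to $\infty$ or decrease to $0$.

If there is a Gaussian component, take $X^n_t=X_t+n\delta t/s$ and use the Cameron–Martin theorem.

Otherwise $\Pi$ charges a compact interval $I$ contained in $(0,\delta]$ or in $[-\delta,0)$. Obtain $X^{n+1}$ from $X^n$ by adding one jump, with law $\Pi(\cdot\cap I)/\Pi(I)$, at an independent uniform time. Absolute continuity holds because the jumps of $X$ with sizes in $I$ form an independent Poisson process. For positive $I$ the suprema increase to $\infty$. For negative $I$ they decrease to $0$, since every interval $[0,\varepsilon]$ receives infinitely many added jumps.

By absolute continuity, almost surely none of the suprema lies in $(y,y']$. Their steps have size at most $\delta$, so they cannot cross this interval. In the increasing case this contradicts $F(s,y)>0$. In the decreasing case it contradicts $F(s,y')<1$. ∎
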